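\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Twisted jets, invariant polynomials and orbifold cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Mhat}{\hat{\mathbb M}}
\newcommand{\Khat}{\hat K_0(\mathrm{HS})}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\muGor}{\mu^{\mathrm{Gor}}}
\newcommand{\Horb}{H_{\mathrm{orb}}}
\newcommand{\sing}{\mathrm{sing}}
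\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a complex variety with Gorenstein quotient singularities and $\X$
the associated smooth Deligne-Mumford stack. A theorem of Yasuda expresses the
motivic Gorenstein measure of $X$ through the motivic measure on the twisted
$\infty$-jets of $\X$. We give a short proof, valid for all measurable sets,
which uses no transformation rule. It rests on three elementary estimates for
the invariant polynomials of a finite group.

As a consequence, we recover the invariance of orbifold cohomology, with its
Hodge structure, under $K$-equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Motivic integration goes back to a lecture of Kontsevich \cite{Orsay}, where it
served to show that $K$-equivalent smooth complete varieties have the same Hodge
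structures. Here $X$ and $X'$ are called \textit{$K$-equivalent} if
$K_{Z/X}=K_{Z/X'}$ for some proper birational morphisms $Z\to X$ and $Z\to X'$.
Denef and Loeser extended the theory to singular varieties \cite{germs}. For $X$
with Gorenstein canonical singularities, they defined the \textit{motivic
Gorenstein measure} $\muGor_X$ on the space $L_\infty X$ of $\infty$-jets
\cite{DL-quotient}. Its total mass is an invariant of $K$-equivalence.

Suppose that $X$ has Gorenstein quotient singularities. Then $X$ is the coarse
moduli space of a smooth Deligne-Mumford stack $\X$ with trivial generic
stabilizer and without reflections. Yasuda \cite{Y1} introduced the space
$J_\infty=\overline{\mathcal L_\infty\X}$ of \textit{twisted $\infty$-jets} on
$\X$, a measure $\mu_\X$ on it, and a map
$\lambda_\infty:J_\infty\to L_\infty X$. The space $J_\infty$ splits into pieces
$\pi_0^{-1}(\overline\Y)$ indexed by the connected components $\Y$ of the inertia
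stack $I(\X)$, and each $\Y$ has a shift number $s(\Y)$. With $\chi_h$ denoting
the Hodge characteristic, his main theorem reads as follows.

\begin{thm}[=Theorem \ref{main}]\label{main-intro}
For every measurable subset $B\subset J_\infty$,
\[
\chi_h\muGor_X(\lambda_\infty(B))
=\sum_{\Y\subset I(\X)}\LL^{s(\Y)}\mu_\X(\pi_0^{-1}(\overline\Y)\cap B).
\]
\end{thm}

For $X$ complete and $B=J_\infty$, the right side is the class of the orbifold
cohomology of Chen and Ruan \cite{CR}. This leads to a statement conjectured by
Ruan:

\begin{thm}[=Corollary \ref{cor-main}]\label{cor-intro}
$K$-equivalent complete varieties with Gorenstein quotient singularities have
isomorphic orbifold cohomology groups, as Hodge structures.
\end{thm}

Theorem \ref{cor-intro} was obtained independently by Lupercio and Poddar
\cite{LP}. For global quotients it goes back to Batyrev \cite{non-archi} and to
Denef and Loeser \cite{DL-quotient}.

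The proofs of these two theorems that we know all pass through an extension of
Kontsevich's transformation rule. In \cite{Y1}, the rule is extended to
Deligne-Mumford stacks over $\CC[[t]]$ and applied to a cyclic quotient of a
formal neighborhood of $\Y$. In \cite{LP}, the orbifold is stratified, and the
computation of \cite{DL-quotient}, based on the rule over $\CC[t]$, is carried out
along the normal bundles of the strata. Later, Yasuda proved a rule for
non-representable morphisms of stacks \cite{Y2}, and extended it to wild stacks
by means of untwisting stacks \cite{Y3}. Satriano and Usatine obtained a rule for
twisted jets on Artin stacks by means of warping stacks \cite{SU1}; see
\cite{SU2} for arbitrary characteristic. These later results are far more general
than Theorem \ref{main-intro}.

Our purpose is to show that Theorem \ref{main-intro} needs none of these
constructions, and no transformation rule at all. We work over one point of $X$
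at a time. There $\lambda_\infty$ is the map $v\mapsto p(v)$, where $v$ is a
vector of Puiseux series and $p=(p_1,\dots,p_N)$ generates the invariants of a
finite linear group $G$. The main observation is the inequality
\[
\ord(p(v')-p(v))\le\sum_{h\in G}\ord(hv'-v),
\]
which comes from multiplying a linear form over an orbit. It shows that if
$p(v')$ is close to $p(v)$, then a translate of $v'$ is close to $v$. Near $v$,
the linear term of $p$ dominates the others. So the fibers of the map on $n$-jets
are affine spaces, and a determinant gives their dimension, shift number
included. Since only the topology of the individual fibers matters for $\chi_h$,
the computation never has to be done in families.

\begin{rem}
Several ingredients are borrowed. The description of the $\infty$-jets of a
quotient by Puiseux series (Subsection \ref{subsec-point} and Lemma
\ref{bijective}) is that of \cite[\S2]{DL-quotient}. Identifying the fibers of a
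map of jet spaces with the kernel of a differential is the method of
\cite[Lem.\ 3.4]{germs} and \cite[Lem.\ 9.2]{looi}, which was applied to twisted
jets in \cite{Y2}. In that method, one shows that jets with close images are
close by constructing an exact preimage through Hensel's lemma and invoking
injectivity. The inequality above replaces this step. Its proof and its use are
modeled on the classical arguments for the continuity of roots and for Krasner's
lemma. The duality argument in Lemma \ref{fibration} comes from \cite{Y1}, and a
fiberwise hypothesis like the one in that lemma appears in \cite{Y3}.
\end{rem}

\subsection*{Contents}
Section \ref{sec-review} recalls the measures on $L_\infty X$. In Section
\ref{sec-twisted} we describe twisted jets in coordinates, and prove the
estimates and the main theorem. Two general facts of Hodge theory are deferred to
Section \ref{sec-general}. From \cite{Y1} we assume only the definitions of the
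objects in the statement.

\subsection*{Conventions and Notations}
\begin{itemize}
\item A variety is a reduced separated scheme of finite type over $\CC$.
The variety $X$ has pure dimension $d\ge1$. The stack $\X$ is separated and of
finite type. A bar denotes the coarse moduli space.
\item $\Omega$ is an arbitrary algebraically closed field containing $\CC$.
Assertions on subsets of schemes, and on maps between them, are checked on
$\Omega$-points for all $\Omega$. Topological assertions refer to $\CC$-points
with the classical topology.
\item $D_n=\Spec\CC[[t]]/(t^{n+1})$ for $0\le n\le\infty$, where $t^\infty=0$.
The group $\mu_l$ is generated by $\zeta_l=\exp(2\pi\sqrt{-1}/l)$.
\end{itemize}

\section{Motivic measure; review}\label{sec-review}

The material of this section is found in \cite{germs},
\cite[Appendix]{DL-quotient} and \cite{looi}.

\subsection{Grothendieck rings}

Write $\{S\}$ for the class of a constructible set $S$ in the Grothendieck ring
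of varieties, and $\LL=\{\A^1\}$. Inverting $\LL$ and completing with respect to
dimension gives a ring $\Mhat$. Let $\Khat$ be the completion, with respect to
weight, of the Grothendieck ring $K_0(\mathrm{HS})$ of rational Hodge structures.
It contains $K_0(\mathrm{HS})$. The \textit{Hodge characteristic}
\[
\chi_h(S)=\sum_i(-1)^i\{\mathrm{Gr}^W_\bullet H^i_c(S,\QQ)\}
\]
induces a continuous homomorphism $\chi_h:\Mhat\to\Khat$. We write $\LL$ also for
$\chi_h(\LL)=\{\QQ(-1)\}$. The highest weight occurring in $\chi_h(S)$ is
$2\dim S$.

\subsection{Motivic measure}\label{subsec-measure}

Let $L_nX$ be the scheme of $n$-jets $D_n\to X$, and
$\pi_n:L_\infty X\to L_nX$ the truncation. A \textit{cylinder} is the inverse
image of a constructible subset of some $L_nX$, $n<\infty$. A cylinder $A$ is
\textit{stable} if $\pi_{n+1}(A)\to\pi_n(A)$ is a piecewise trivial $\A^d$-bundle
of constructible sets for all large $n$. In that case one puts
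\[
\mu_X(A)=\{\pi_n(A)\}\LL^{-nd},\qquad \dim A=\dim\pi_n(A)-nd\qquad(n\gg0).
\]
The construction of the measure on a singular variety is founded on the following
fact.

\begin{prop}[{\cite[Lem.\ 4.1 and 4.4]{germs}}]\label{foundation}
A cylinder on which the order of the ideal of $X_\sing$ is bounded is stable.
The subset $L_\infty(X_\sing)$ has measure zero.
\end{prop}

Call a subset \textit{$m$-small} if, outside $L_\infty(X_\sing)$, it is covered
by stable sets $C_1,C_2,\dots$ with $\dim C_i\le-m$ and $\dim C_i\to-\infty$.
A subset $A$ is \textit{measurable} if for every $m$ there is a stable set $A_m$
whose symmetric difference with $A$ is $m$-small. Then
$\mu_X(A)=\lim\mu_X(A_m)\in\Mhat$. Measurable sets form a Boolean algebra on
which $\mu_X$ is additive, and the definition has this formal consequence:
\begin{itemize}
\item[($*$)] Let $A^0,A^1,\dots$ be disjoint measurable subsets of $A$. If for
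every $m$ the set $A\setminus(A^0\cup\dots\cup A^e)$ is $m$-small for $e\gg0$,
then $A$ is measurable, and its measure is the sum of the measures of the $A^e$.
\end{itemize}

\subsection{The motivic Gorenstein measure}

Let $X$ have Gorenstein canonical singularities. Let $\I_X$ be the ideal sheaf
such that $\I_X\omega_X$ is the image of $\Omega^d_X\to\omega_X$. For
$A\subset L_\infty X$, we denote by $A^e$ (resp.\ $A^{>e}$) the set of jets in $A$
along which the order of $\I_X$ equals $e$ (resp.\ exceeds $e$). The
\textit{motivic Gorenstein measure} of a measurable set $A$ is
\[
\muGor_X(A)=\int_A\LL^{\ord\I_X}d\mu_X=\sum_{0\le e<\infty}\LL^e\mu_X(A^e).
\]

The next result of Kontsevich, Denef and Loeser will be used only in Corollary
\ref{cor-main}, and not for the main theorem.

\begin{prop}\label{K-equiv}
If $X$ and $X'$ are $K$-equivalent varieties with Gorenstein canonical
singularities, then $\muGor_X(L_\infty X)=\muGor_{X'}(L_\infty X')$.
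\end{prop}

\begin{proof}
We may take the common model $Z$ to be smooth. For $f:Z\to X$, let
$\mathcal J\omega_Z$ be the image of $f^*\Omega_X^d\to\omega_Z$, so that
$\mathcal J=\I_X\cO_Z(-K_{Z/X})$. By \cite[Lem.\ 3.3]{germs}, the measure of a
cylinder of $L_\infty X$ is the integral of $\LL^{-\ord\mathcal J}$ over its
inverse image in $L_\infty Z$. Summing over the cylinders $(L_\infty X)^e$ gives
$\muGor_X(L_\infty X)=\int_{L_\infty Z}\LL^{-\ord K_{Z/X}}d\mu_Z$, and likewise
for $X'$.
\end{proof}

\section{Twisted jets}\label{sec-twisted}

From now on $X$ has Gorenstein quotient singularities, and $\X$ is a smooth
Deligne-Mumford stack with coarse moduli space $X$, with trivial generic
stabilizer and without reflections. Such a stack exists by
\cite[Prop.\ 2.8]{Vistoli}. We fix an integer $q\ge2$ which bounds the orders of
the stabilizers of $\X$.

\subsection{The space of twisted jets}\label{subsec-space}

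We write $t^{1/l}$ for the coordinate of $D_{nl}$, so that $[D_{nl}/\mu_l]$ has
coarse moduli space $D_n$.

\begin{defn}[\cite{Y1}]
A \textit{twisted $n$-jet} on $\X$ is a representable morphism
$[D_{nl}/\mu_l]\otimes\Omega\to\X$, for some $l\ge1$. We denote by
$J_n=\overline{\mathcal L_n\X}$ the coarse moduli space of twisted $n$-jets, by
$\pi_n:J_\infty\to J_n$ the truncation, and by $\lambda_n:J_n\to L_nX$ the map
which passes to coarse moduli spaces.
\end{defn}

Let us spell this out. The variety $X$ has an \'etale covering by quotients
$M/\Gamma$, with $M$ smooth and affine and $\Gamma$ finite, over which $\X$
becomes $[M/\Gamma]$ \cite[Lem.\ 2.2.3]{AV}. A jet on $X$, and hence a twisted
jet on $\X$, lifts uniquely to such a chart once its base point is lifted. Every
$\Gamma$-torsor on $D_{nl}\otimes\Omega$ is trivial. So a twisted $n$-jet on
$[M/\Gamma]$ is a pair
\[
(g,\gamma),\qquad g\in\Gamma\text{ of order }l,\quad
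\gamma:D_{nl}\otimes\Omega\to M,\quad\gamma\circ\zeta_l=g\circ\gamma,
\]
up to the action $h(g,\gamma)=(hgh^{-1},h\gamma)$ of $\Gamma$. These pairs form
a closed subscheme of $\coprod_gL_{nl}M$, taken reduced, whose quotient by
$\Gamma$ is $J_n\times_X(M/\Gamma)$. Thus $J_n$ is affine over $X$, and is a
variety for $n<\infty$. The map $\lambda_n$ evaluates invariant functions on
$\gamma$, so it is a morphism, and $\pi_n\lambda_\infty=\lambda_n\pi_n$.

For $n=0$, the pairs are the points of the inertia stack. Hence $J_0$ is the
disjoint union of the varieties $\overline\Y$, where $\Y$ runs over the connected
components of $I(\X)$. Each $\overline\Y$ is finite over $X$, and has quotient
singularities because the fixed loci $M^g$ are smooth.

\subsection{Shift number and orbifold cohomology}

Let $(g,y)$ represent a point of $\Y$, and let
$\zeta_l^{a_1},\dots,\zeta_l^{a_d}$, with $1\le a_i\le l$, be the eigenvalues of
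$g$ on $T_yM$. They are constant along $\Y$. The \textit{shift number} is
\[
s(\Y)=d-\frac1l\sum_{i=1}^da_i,\qquad 0\le s(\Y)\le d.
\]
The assumptions on $\X$ imply that $\rho:M\to X$ is \'etale in codimension one.
Since $\omega_X$ is invertible, it follows that
\begin{equation}\label{crepant}
\rho^*\omega_X=\omega_M.
\end{equation}
In particular $g$ acts on $T_yM$ with determinant $1$, and $s(\Y)$ is an integer.

\begin{defn}[\cite{CR}, \cite{Y1}]
For $X$ complete, the \textit{orbifold cohomology groups} are
\[
\Horb^i(X,\QQ)=\bigoplus_\Y H^{i-2s(\Y)}(\overline\Y,\QQ)\otimes\QQ(-s(\Y)).
\]
\end{defn}

\subsection{Twisted jets over a point}\label{subsec-point}

Fix $x\in X(\Omega)$, a point $y\in M(\Omega)$ above it, and let $G$ be the
stabilizer of $y$. Choose formal coordinates $z=(z_1,\dots,z_d)$ at $y$ on which
$G$ acts linearly. Then $G\subset\GL_d(\Omega)$, and the complete local ring of
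$X\otimes\Omega$ at $x$ is $\Omega[[z]]^G$. Let $p=(p_1,\dots,p_N)$ be
homogeneous generators of $\Omega[z]^G$ of positive degree. We identify an
$n$-jet of $X$ at $x$ with the value of $p$ on it, a vector in
$t\Omega[[t]]^N$ modulo $t^{n+1}$.

Let $K=\bigcup_l\Omega((t^{1/l}))$ be the field of Puiseux series, which is
algebraically closed. Let $R$ be its valuation ring and $\fm$ the maximal ideal.
We normalize $\ord t=1$, and the order of a vector or matrix is the least order
of its entries. Let $\sigma$ be the automorphism of $K$ given by
$t^{1/l}\mapsto\zeta_lt^{1/l}$ for all $l$. Its fixed field is $\Omega((t))$.

For $g\in G$ of order $l$, take a basis $\epsilon_1,\dots,\epsilon_d$ of
$\Omega^d$ with $g\epsilon_i=\zeta_l^{a_i}\epsilon_i$ and $1\le a_i\le l$. Put
\begin{equation}\label{lattice}
\Lambda_g=\{v\in\fm^d\mid\sigma v=gv\}
=\bigoplus_{i=1}^d\Omega[[t]]\,t^{a_i/l}\epsilon_i.
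\end{equation}
The elements of $\Lambda_g$ of order $>n$ are exactly those of $t^n\Lambda_g$.
In the coordinates $z$, the description in Subsection \ref{subsec-space} says
that the fiber of $J_n$ over $x$, and the map $\lambda_n$ on it, are
\begin{equation}\label{model}
(J_n)_x=\Big(\coprod_{g\in G}\Lambda_g/t^n\Lambda_g\Big)\Big/G,\qquad
\lambda_n(g,v)=p(v)\bmod t^{n+1}.
\end{equation}
For $\Omega=\CC$ and $n<\infty$, the fiber carries the quotient topology.

\subsection{Estimates for invariant polynomials}

Let $Dp$ be the $N\times d$ Jacobian matrix of $p$. Differentiating
$p(hz)=p(z)$ gives
\begin{equation}\label{equivariance}
Dp(hz)\,h=Dp(z)\qquad(h\in G).
\end{equation}
For $v\in\fm^d$, let $j(v)$ be the least order of a $d\times d$ minor of
$Dp(v)$. By Cramer's rule,
\begin{equation}\label{cramer}
\ord(Dp(v)w)\le j(v)+\ord w\qquad(w\in K^d).
\end{equation}

\begin{lem}\label{estimates}
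Let $v,v',w\in\fm^d$.
\begin{enumerate}
\item $\ord(p(v')-p(v))\le\sum_{h\in G}\ord(hv'-v)$.
\item If $\ord w>j(v)$, then $\ord(p(v+w)-p(v))=\ord(Dp(v)w)$.
\item We have $\ord(hv-v)\le j(v)$ for every $h\ne1$, and
\[
j(v)\le d\sum_{h\ne1}\ord(hv-v).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1). Choose a linear form $u$ over $\Omega$ which vanishes on none of the
leading coefficients of the nonzero vectors $hv'-v$. The polynomial
\[
F(z)=\prod_{h\in G}u(hz-v)\in R[z]
\]
is $G$-invariant, hence a polynomial in $p_1,\dots,p_N$ with coefficients in
$R$. Therefore $\ord(F(v')-F(v))\ge\ord(p(v')-p(v))$. But $F(v)=0$ and
$\ord F(v')=\sum_h\ord(hv'-v)$.

(2). Taylor's formula gives
\begin{equation}\label{taylor}
\ord\big(p(v+w)-p(v)-Dp(v)w\big)\ge2\ord w.
\end{equation}
If $w\ne0$, then $\ord(Dp(v)w)<2\ord w$ by \eqref{cramer}, and (2) follows.

(3). Given $h\ne1$, take $c\in\Omega^d$ with $hc\ne c$. By
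\eqref{equivariance},
\[
Dp(v)(hc-c)=\big(Dp(v)-Dp(hv)\big)hc.
\]
The left side has order at most $j(v)$ by \eqref{cramer}, and the right side has
order at least $\ord(hv-v)$. This is the first inequality.

For the second, we may assume that $\delta=\sum_{h\ne1}\ord(hv-v)$ is finite.
If $\delta<\ord w<\infty$, then (1) with $v'=v+w$ reads
\[
\ord(p(v+w)-p(v))\le\delta+\ord w<2\ord w.
\]
So $\ord(Dp(v)w)\le\delta+\ord w$ by \eqref{taylor}. By scaling, this holds for
all $w\in K^d$. Thus each of the $d$ elementary divisors of $Dp(v)$ has order at
most $\delta$. The sum of their orders is $j(v)$.
\end{proof}

By \eqref{crepant}, the image of $\rho^*\Omega_X^d\to\omega_M$ is
$\I_X\omega_M$. After completion at $y$, this image is generated by the $d$-fold
wedge products of the $dp_i$. Hence $\I_X\Omega[[z]]$ is generated by the
$d\times d$ minors of $Dp$, and
\begin{equation}\label{order}
(\ord\I_X)(\lambda_\infty(g,v))=j(v).
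\end{equation}
If $X$ is singular at $x$, then $G\ne1$, so $j(0)=\infty$ by Lemma
\ref{estimates}(3), and $\I_X$ vanishes at $x$. As $\I_X$ is trivial on the
smooth locus, its zero set is exactly $X_\sing$.

By \eqref{order}, $j$ is a well-defined function on $J_\infty$ with values in
$\{0,1,\dots,\infty\}$. For $B\subset J_\infty$, we write $B^e$ and $B^{>e}$ for
the subsets where $j=e$ and $j>e$.

\subsection{The motivic measure on twisted $\infty$-jets}

By \eqref{model}, the maps $\pi_n:J_\infty\to J_n$ are surjective. A subset
$B\subset J_\infty$ is \textit{stable at level $n$} if it is the inverse image of
a constructible subset of $J_n$. Following \cite{Y1}, we then put
\[
\mu_\X(B)=\chi_h(\pi_n(B))\LL^{-nd}\in\Khat,\qquad\dim B=\dim\pi_n(B)-nd.
\]
These do not depend on $n$. Indeed, by \eqref{model}, a fiber of
$J_{n+1}\to J_n$ is the quotient of a coset of
$t^n\Lambda_g/t^{n+1}\Lambda_g\cong\CC^d$ by its stabilizer in $G$, so Lemma
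\ref{fibration} applies.

One defines $m$-small sets, measurable sets and their measures as in Subsection
\ref{subsec-measure}, except that no subset is disregarded. The usual
justification applies: $J_\infty$ is compact in the constructible topology, so an
$m$-small stable set is covered by finitely many $C_i$ and has dimension at most
$-m$. Property ($*$) holds as before.

\begin{lem}\label{tail}
For $e<\infty$, the sets $J_\infty^e$ and $J_\infty^{>e}$ are stable at level
$e$, and $\dim J_\infty^{>e}\to-\infty$ as $e\to\infty$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{order}. Put $k=\lfloor e/(dq)\rfloor$.
If $v\in\Lambda_g$ and $j(v)>e$, then Lemma \ref{estimates}(3) gives $h\ne1$ with
$\ord(hv-v)>k$. For fixed $h$, this condition defines a linear subspace of
$\Lambda_g$ containing $t^e\Lambda_g$. Choose $i$ with
$h\epsilon_i\ne\epsilon_i$. The subspace meets the span of the vectors
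$t^{b+a_i/l}\epsilon_i$, $0\le b<k$, only in zero, so it has codimension at least
$k$. By \eqref{model}, the fibers of $\pi_e(J_\infty^{>e})\to X$ have dimension
at most $ed-k$. Hence $\dim J_\infty^{>e}\le d-k$.
\end{proof}

\subsection{Main theorem}

\begin{thm}[Yasuda]\label{main}
Let $B\subset J_\infty$ be measurable and let $A=\lambda_\infty(B)$. Then $A$ is
measurable, the series $\muGor_X(A)$ converges in $\Mhat$, and
\[
\chi_h\muGor_X(A)=\sum_{\Y\subset I(\X)}\LL^{s(\Y)}
\mu_\X(\pi_0^{-1}(\overline\Y)\cap B)\quad\text{in }\Khat.
\]
\end{thm}

Before the proof, we draw the consequence for orbifold cohomology.

\begin{cor}[Yasuda, Lupercio-Poddar]\label{cor-main}
Let $X$ and $X'$ be $K$-equivalent complete varieties with Gorenstein quotient
singularities. Then $\Horb^i(X,\QQ)\cong\Horb^i(X',\QQ)$ as Hodge structures,
for every $i$.
\end{cor}

\begin{proof}
The map $\lambda_\infty$ is surjective by Lemma \ref{bijective} below. Taking
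$B=J_\infty$ in the theorem, we get
\[
\chi_h\muGor_X(L_\infty X)=\sum_\Y\LL^{s(\Y)}\chi_h(\overline\Y)
=\sum_i(-1)^i\{\Horb^i(X,\QQ)\}.
\]
Gorenstein quotient singularities are canonical, so by Proposition
\ref{K-equiv} this class is the same for $X'$. By Lemma \ref{pure}, $\Horb^i$ is
pure of weight $i$ and semisimple. Purity allows us to separate the degrees, and
a semisimple Hodge structure is determined by its class.
\end{proof}

\begin{lem}\label{bijective}
The map $\lambda_\infty$ is surjective, and it is injective on the set where
$j<\infty$.
\end{lem}

\begin{proof}
An $\infty$-jet $\alpha$ at $x$ gives a $K$-point of $\A^d/G$. So $\alpha=p(v)$
for some $v\in K^d$, unique up to $G$. The coordinate $v_i$ is a root of
$\prod_h(T-(hv)_i)$. The non-leading coefficients of this polynomial are
polynomials in $\alpha$ without constant term, so they lie in $\fm$. Hence
$v\in\fm^d$. Since $\sigma$ fixes $\alpha$, we have $\sigma v=gv$ for some
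$g\in G$, that is, $\alpha=\lambda_\infty(g,v)$. If $j(v)<\infty$, no $h\ne1$
fixes $v$, by Lemma \ref{estimates}(3). Then $v$ determines $g$, and the pair
$(g,v)$ is unique up to $G$.
\end{proof}

\begin{lem}\label{key}
Let $\gamma$ be an $\Omega$-point of $\pi_0^{-1}(\overline\Y)$ with
$j(\gamma)=e<\infty$, and let $n\ge qe$. Let $\Phi$ be the fiber of
$\lambda_n:J_n\to L_nX$ through $\pi_n(\gamma)$.
\begin{enumerate}
\item All points of $\Phi$ have the same image in $J_{n-e}$.
\item If $\Omega=\CC$, then $\Phi$ is homeomorphic to $\CC^{e-s(\Y)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma=(g,v)$ and put
\[
W=\{w\in\Lambda_g\mid\ord(Dp(v)w)>n\}\supset t^n\Lambda_g.
\]
By \eqref{cramer},
\begin{equation}\label{W-small}
\ord w>n-e\ge e\qquad(w\in W).
\end{equation}
We claim that $\Phi$ is the image in $J_n$ of $v+W\subset\Lambda_g$. This image
lies in $\Phi$ by \eqref{W-small} and Lemma \ref{estimates}(2).

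Conversely, let $(g',v')$ represent a point of $\Phi$, so that
$\ord(p(v')-p(v))>n\ge qe$. By Lemma \ref{estimates}(1), after translating
$(g',v')$ by an element of $G$, the vector $w=v'-v$ has order $>e$. Then
\[
g'v-gv=\sigma w-g'w
\]
also has order $>e$, and Lemma \ref{estimates}(3) forces $g'=g$. So
$w\in\Lambda_g$, and $w\in W$ by Lemma \ref{estimates}(2). This proves the claim.
Assertion (1) now follows from \eqref{W-small}.

If $h\in G$ carries some point of $(v+W)/t^n\Lambda_g$ to a point of the same
set, then $\ord(hv-v)>e$ by \eqref{W-small}, so $h=1$. Thus the $G$-translates of
this affine space are disjoint, and for $\Omega=\CC$ it maps homeomorphically
onto $\Phi$.

It remains to find its dimension. For $w\in\Lambda_g$, the vector $Dp(v)w$ has
positive order and is fixed by $\sigma$, because of \eqref{equivariance}. So we
have an $\Omega[[t]]$-linear map
\[
Dp(v):\Lambda_g\to t\Omega[[t]]^N,
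\]
and $W/t^n\Lambda_g$ is the kernel of its reduction modulo $t^n$. Use the basis
\eqref{lattice} on the left and $t$ times the standard basis on the right. Then
the least order of a $d\times d$ minor is
\[
e+\sum_ia_i/l-d=e-s(\Y).
\]
The elementary divisors $t^{r_1},\dots,t^{r_d}$ therefore satisfy
$\sum r_i=e-s(\Y)\le n$, and the kernel has dimension
$\sum\min(r_i,n)=e-s(\Y)$.
\end{proof}

\begin{expl}
Let $G=\{\pm1\}\subset\SL_2(\CC)$, $p=(z_1^2,z_1z_2,z_2^2)$ and $g=-1$. For
$v=t^{1/2}u$ with $u\in\CC[[t]]^2$ and $u(0)\ne0$, we have $e=s(\Y)=1$. The fiber
is indeed a point: $p(v)=tp(u)$ modulo $t^{n+1}$ determines $u$ modulo $t^n$ up
to sign.
\end{expl}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bijective}, the images of the sets $\pi_0^{-1}(\overline\Y)$ are
disjoint outside $L_\infty(X_\sing)$. So we may assume that $B$ lies in one of
these sets, say $E=\pi_0^{-1}(\overline\Y)$. Put $s=s(\Y)$ and fix $e<\infty$.

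First let $C\subset E^e$ be stable at level $k$, and take $n\ge\max(qe,k+e)$.
The set $T=\lambda_n(\pi_n(C))$ is constructible, and Lemma \ref{key}(1) gives
\[
\lambda_n^{-1}(T)=\pi_n(C).
\]
Hence $C=\lambda_\infty^{-1}(\pi_n^{-1}(T))$. As $\lambda_\infty$ is surjective,
$\lambda_\infty(C)$ is the cylinder $\pi_n^{-1}(T)$, and its image in $L_nX$ is
$T$. On this cylinder $\ord\I_X=e$, so it is stable by Proposition
\ref{foundation}. By Lemmas \ref{key}(2) and \ref{fibration}, we have
$\chi_h(\pi_n(C))=\LL^{e-s}\chi_h(T)$. Taking $n$ large, we obtain
\begin{gather}
\LL^e\chi_h\mu_X(\lambda_\infty(C))=\LL^s\mu_\X(C),\label{stable-case}\\
e+\dim\lambda_\infty(C)=s+\dim C.\label{dimension}
\end{gather}

Next consider $B^e$. It is approximated, up to $m$-small sets, by stable subsets
of the stable set $E^e$. The map $\lambda_\infty$ is injective on $E^e$, and by
\eqref{dimension} it takes $m$-small subsets of $E^e$ to $(m-s)$-small sets.
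Therefore $A^e=\lambda_\infty(B^e)$ is measurable, and \eqref{stable-case} gives
in the limit
\begin{equation}\label{level}
\LL^e\chi_h\mu_X(A^e)=\LL^s\mu_\X(B^e).
\end{equation}

Finally let $e$ vary. By Lemma \ref{tail} and ($*$), we have
$\mu_\X(B)=\sum_e\mu_\X(B^e)$. The set $A^e$ lies in the stable set
$\lambda_\infty(E^e)$, and $e+\dim\lambda_\infty(E^e)\to-\infty$ by
\eqref{dimension} and Lemma \ref{tail}. The $A^e$ exhaust $A$ outside
$L_\infty(X_\sing)$. So $A$ is measurable by ($*$), and
$\sum_e\LL^e\mu_X(A^e)$ converges in $\Mhat$. Summing \eqref{level} over $e$
proves the theorem.
\end{proof}

\section{General results on Hodge structures}\label{sec-general}

Here we supply the two facts about cohomology used above. Neither involves jets.

\subsection{Fibrations by quotients of affine spaces}

\begin{lem}\label{fibration}
Let $f:U\to V$ be a morphism of varieties, $T\subset V$ a constructible subset
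and $r\ge0$ an integer. Suppose that the fiber over each $\CC$-point of $T$ is
homeomorphic to $\CC^r/H$, where $H$ is a finite group of affine transformations
which may depend on the point. Then $\chi_h(f^{-1}(T))=\LL^r\chi_h(T)$.
\end{lem}

\begin{proof}
Every morphism of complex varieties is a topological fiber bundle over a dense
Zariski open subset of its target \cite[Cor.\ 5.1]{Verdier}. By additivity and
noetherian induction, we may thus assume that $T$ is a smooth connected variety
and that $S=f^{-1}(T)\to T$ is a fiber bundle. The group $H$ has a fixed point,
so the fiber is contractible. Hence $f^*:H^i(T,\QQ)\to H^i(S,\QQ)$ is an
isomorphism of mixed Hodge structures.

Locally $S$ is homeomorphic to $\CC^{\dim T}\times\CC^r/H$. So $S$, like $T$, is
a connected rational homology manifold, and $\dim S=\dim T+r$. On a variety of
this kind of dimension $k$, the cup product
\[
H^i\otimes H_c^{2k-i}\to H_c^{2k}=\QQ(-k)
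\]
is a perfect pairing by Poincar\'e duality, and is a morphism of mixed Hodge
structures \cite[\S6.3]{PS}. It follows that
$H_c^{i+2r}(S,\QQ)\cong H_c^i(T,\QQ)\otimes\QQ(-r)$ for all $i$.
\end{proof}

\subsection{Purity}

\begin{lem}\label{pure}
If $Y$ is a complete variety with quotient singularities, then $H^i(Y,\QQ)$ is a
semisimple Hodge structure, pure of weight $i$.
\end{lem}

\begin{proof}
As $Y$ is a complete rational homology manifold, $H^i(Y,\QQ)$ is pure of weight
$i$ \cite[Th.\ 8.2.4]{Deligne}. Let $\tilde Y\to Y$ be a resolution with
$\tilde Y$ projective. The kernel of $H^i(Y,\QQ)\to H^i(\tilde Y,\QQ)$ is the
part of weight $<i$ \cite[Prop.\ 8.2.5]{Deligne}, hence zero. So $H^i(Y,\QQ)$ is
polarizable, and therefore semisimple.
\end{proof}

\end{document}
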